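\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dloc}{\textup{(D$_{\mathrm{loc}}$)}}
\DeclareMathOperator{\supp}{supp}

\title[Nonlocal gradients with monotone kernels]{Nonlocal gradients with monotone kernels: sharp criteria for Poincar\'e inequalities, compactness and the fundamental theorem of calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

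\begin{abstract}
We consider nonlocal gradients on $\Rn$ with a radial kernel $\rho$ such that $|x|^{n-2}\rho(x)$ decreases with $|x|$. A doubling condition is added when $n=1$, but the kernel need not be continuous or comparable to fractional kernels. Let $M(r)=\int_{B_r}\rho$. For $1<p<\infty$, we prove that the Poincar\'e inequality in $L^p$ holds if and only if $\liminf_{r\to0}M(r)/r>0$, and that the embedding into $L^p$ is compact if and only if $M(r)/r\to\infty$. For $p=1$ and $p=\infty$, both properties are equivalent to $\int_0^1dr/M(r)<\infty$. The last condition also characterizes the validity of the nonlocal fundamental theorem of calculus. In addition, we determine the optimal Poincar\'e constant of a ball up to factors independent of the kernel, and we characterize the inclusions between the spaces of two kernels for $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

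Nonlocal models describe media whose points interact at a distance, a well-known instance being peridynamics \cite{Sil}. One way to build such a model is to keep a classical energy and to replace the gradient in it by an operator of the form
\begin{equation}\label{eq:D}
D_\rho u(x)=\int_{\Rn}\frac{u(x)-u(y)}{|x-y|}\frac{x-y}{|x-y|}\rho(x-y)\,dy .
\end{equation}
The kernel $\rho(x)=|x|^{1-n-\alpha}$ with $0<\alpha<1$ gives the Riesz fractional gradient \cite{ShS}, and its smooth truncations give the finite-horizon gradients of \cite{BCM}.

Let $\Omega\subset\Rn$ be open and bounded, and let $H^{\rho,p}_0(\Omega)$ consist of the functions $u\in L^p(\Rn)$ that vanish outside $\Omega$ and satisfy $D_\rho u\in L^p$. The analysis of these models rests on three tools. They are the Poincar\'e inequality
\begin{equation}\label{eq:P}
\|u\|_{L^p(\Omega)}\le P\,\|D_\rho u\|_{L^p(\Rn)}\qquad\text{for all }u\in H^{\rho,p}_0(\Omega),
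\end{equation}
the compactness of the embedding of $H_0^{\rho,p}(\Omega)$ into $L^p(\Rn)$, and the fundamental theorem of calculus
\begin{equation}\label{eq:FTC}
u=V_\rho*D_\rho u .
\end{equation}

For general radial kernels these tools are due to Bellido, Mora-Corral and Sch\"onberger \cite{BMS}, whose hypotheses (H0)--(H4) are recalled below. For compactly supported kernels satisfying (H0), the monotonicity and doubling hypothesis (H1) and the smoothness hypothesis (H2), they prove \eqref{eq:P} and compactness for $1<p<\infty$ under the respective conditions
\begin{equation}\label{eq:old}
\liminf_{x\to0}|x|^{n-1}\rho(x)>0\qquad\text{and}\qquad\lim_{x\to0}|x|^{n-1}\rho(x)=\infty;
\end{equation}
see \cite[Th.~4.11]{BMS}. When $p=2$ they do not need (H2), and under further assumptions they obtain a converse with upper limits in \eqref{eq:old}; see \cite[Th.~4.5, Prop.~7.5]{BMS}. Formula \eqref{eq:FTC} and the exponents $p=1,\infty$ require in addition (H3) and (H4), which confine $\rho$ between two fractional kernels \cite[Th.~5.2, Cor.~6.8]{BMS}.

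This framework has since been used for varying horizons \cite{CKS}, for the identification of the spaces as generalized Bessel potential spaces by Happ, Kreisbeck and Mora-Corral \cite{HKM}, and for their interpolation by Garc\'ia-S\'aez \cite{GS}. The last two works concern $1<p<\infty$. Buccheri and Ponce \cite{BP} prove \eqref{eq:FTC} for $n\ge3$ and certain smooth kernels that are exact powers near the origin and may have unbounded support. Non-radial kernels behave differently, see \cite{HT}. We are not aware of an earlier necessary and sufficient condition on a radial kernel for any of the three properties.

\smallskip
The purpose of this paper is to provide such conditions, for all exponents. Besides (H0), we assume only that $|x|^{n-2}\rho(x)$ is radially decreasing, together with a doubling condition if $n=1$. Thus (H2), (H3) and (H4) are removed, and for $n\ge2$ so is the doubling part of (H1). All criteria are expressed through
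\[
M(r)=M_\rho(r):=\int_{B_r}\rho(x)\,dx .
\]
Our main result is Theorem~\ref{th:main}, for which the monotonicity is needed only near the origin. For $1<p<\infty$, the Poincar\'e inequality and the compact embedding are \emph{equivalent}, respectively, to
\begin{equation}\label{eq:new}
\liminf_{r\downarrow0}\frac{M(r)}r>0\qquad\text{and}\qquad\lim_{r\downarrow0}\frac{M(r)}r=\infty .
\end{equation}
These conditions are strictly weaker than \eqref{eq:old}. For $p=1$ and $p=\infty$ the threshold is different: both properties are equivalent to the Dini condition
\begin{equation}\label{eq:Dini}
\int_0^1\frac{dr}{M(r)}<\infty .
\end{equation}
Behind these statements is a two-sided estimate of the least constant $P_p(\Omega)\in(0,\infty]$ in \eqref{eq:P}. Theorem~\ref{th:constant} gives
\[
P_p(B_R)\asymp\sup_{0<r\le R}\frac r{M(r)}\quad(1<p<\infty),\qquad P_1(B_R)\asymp P_\infty(B_R)\asymp\int_0^R\frac{dr}{M(r)},
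\]
where for $n\ge2$ the implied constants depend only on $n$ and $p$.

In Theorem~\ref{th:FTC} we show that \eqref{eq:Dini} is also necessary and sufficient for \eqref{eq:FTC}, assuming $\rho\in L^1$ if $n=1$. We estimate $V_\rho$ and recover the bound on $|V_\rho|$ of \cite[Th.~5.2]{BMS} without (H2) and (H4). Our $V_\rho$ is continuous away from the origin; we do not claim the smoothness and the gradient bound that \cite{BMS} obtains for smooth kernels.

The starting point is that the monotonicity of $|x|^{n-2}\rho(x)$ makes $\operatorname{div}D_\rho$, with the \emph{classical} divergence, the generator of an isotropic L\'evy process. Its symbol need not satisfy the Mihlin--H\"ormander condition. We invert it instead on each dyadic annulus in the Wiener algebra, by showing that the semigroup decays there at a rate independent of the kernel. Decay of this type is well known for the fractional heat semigroup, see \cite{Li} and its references. For rough kernels we derive it from the smoothing produced by two consecutive jumps. The annuli are then joined by a multiplier argument of Carbery \cite{Car} and Seeger \cite{See}. A related decomposition of radial operators into spherical ones appears in \cite{Arr}.

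The paper is organized as follows. Section~\ref{se:symbol} describes the symbol of $D_\rho$, and Section~\ref{se:inversion} inverts it. Poincar\'e inequalities and compactness are treated in Section~\ref{se:Poincare}, and formula \eqref{eq:FTC} in Section~\ref{se:FTC}. Section~\ref{se:inclusion} compares different kernels. Section~\ref{se:counter} shows that neither the monotonicity nor the one-dimensional doubling condition can be omitted.

\section*{Notation}

We write $B_r$ for the open ball of radius $r$ centred at $0$, and $\|\cdot\|_p$ for the norm of $L^p(\Rn)$. The set $\Omega\subset\Rn$ is always open and non-empty. The uniform probability measure on $\partial B_s$ is $\sigma_s$, and $\sigma=\sigma_1$. Monotonicity is not meant to be strict. The convolution of two vector fields involves their scalar product.

For $u\in C_c^\infty(\Rn)$, the gradient $D_\rho u$ is given by \eqref{eq:D}. It is extended to $u \in L^p(\Rn)$ by duality as in \cite[Def.~3.3]{BMS}. The spaces $H^{\rho,p}_0(\Omega)$ and $H^{\rho,p}(\Rn)=H_0^{\rho,p}(\Rn)$ carry the norm $\|u\|_p+\|D_\rho u\|_p$.

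Our Fourier transform is $\widehat u(\xi)=\int u(x)e^{-ix\cdot\xi}dx$, with inverse $m\mapsto m^\vee$. The norm $\|m\|_A:=\|m^\vee\|_1$ is submultiplicative and dominates $\|m\|_\infty$. It does not increase when $m$ is multiplied by the Fourier transform of a probability measure.

Let $\rho(x)=\overline\rho(|x|)$ and $f_\rho(t)=t^{n-2}\overline\rho(t)$. \emph{Every kernel is assumed to satisfy}
\begin{itemize}[leftmargin=4em]
\item[(H0)] $\rho\ge0$ is radial and finite outside $0$, $\int_{\Rn}\min\{1,|x|^{-1}\}\rho\,dx<\infty$, and $\inf_{B_\varepsilon}\rho>0$ for some $\varepsilon>0$.
\end{itemize}
Our results use one of the following two hypotheses:
\begin{itemize}[leftmargin=4em]
\item[(D)] $f_\rho$ is decreasing on $(0,\infty)$ and, if $n=1$, there is $\kappa\ge2$ such that $f_\rho(\kappa t)\le\frac12f_\rho(t)$ for all $t>0$;
\item[\Dloc] $\rho\one_{B_\delta}$ satisfies (D) for some $\delta>0$.
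\end{itemize}
For comparison, the remaining hypotheses of \cite{BMS} are:
\begin{itemize}[leftmargin=4em]
\item[(H1)] $f_\rho$ is decreasing, and $f_\rho(t)\le\mu f_\rho(t/2)$ on $(0,\varepsilon)$ for some $\mu\in(0,1)$;
\item[(H2)] $f_\rho$ is smooth, and $f_\rho\le-Ctf_\rho'$ and $t^k|f_\rho^{(k)}|\le C_kf_\rho$ on $(0,\varepsilon)$ for all $k$;
\item[(H3)] $t^{n+\alpha-1}\overline\rho(t)$ is almost decreasing on $(0,\varepsilon)$ for some $\alpha\in(0,1)$;
\item[(H4)] $t^{n+\gamma-1}\overline\rho(t)$ is almost increasing on $(0,\varepsilon)$ for some $\gamma\in(0,1)$.
\end{itemize}
Here ``almost'' means up to a multiplicative constant.

Outside the examples, and unless we say otherwise, $c,C>0$ depend only on $n$, on $p$, on $\kappa$ if $n=1$, and on fixed cut-off functions. They do not depend on $\rho$ in any other way. We write $a\asymp b$ for $ca\le b\le Ca$.

\section{First properties of the symbol}\label{se:symbol}

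In this section we express the symbol of $D_\rho$ through a L\'evy exponent and determine its size. We take three facts from \cite{BMS}, which hold under (H0) for $p\in[1,\infty]$.
\begin{enumerate}[label=(F\arabic*)]
\item If $u\in C_c^\infty(\Rn)$, then $D_\rho u\in L^1\cap L^\infty$ and $\widehat{D_\rho u}=\lambda\widehat u$, where
\[
\lambda(\xi)=i\int_{\Rn}\sin(\xi\cdot z)\frac z{|z|^2}\rho(z)\,dz
\]
is parallel to $\xi$ \cite[Lemmas~2.3 and~2.4]{BMS}.
\item The space $H_0^{\rho,p}(\Omega)$ is complete, $D_\rho$ commutes with mollification, and $C_c^\infty(\Rn)$ is dense in $H^{\rho,p}(\Rn)$ if $p<\infty$ \cite[Sect.~3.1, Lemma~3.6, Th.~3.9]{BMS}.
\item The kernels $\rho$ and $\rho_0=\rho\one_{B_\delta}$ define the same spaces, with equivalent norms, and $D_\rho u=D_{\rho_0}u+F*u$ for some $F\in L^1(\Rn,\Rn)$ \cite[Prop.~3.10\,(i) and its proof]{BMS}.
\end{enumerate}

\begin{remark}
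A kernel that satisfies (H1) and is supported in $\overline{B_\delta}$, $\delta\ge\varepsilon$, satisfies (D). Indeed, take $k$ with $\mu^k\le1/2$ and $\kappa=2^{k+1}\delta/\varepsilon$. If $f_\rho(\kappa t)\neq0$, then $2^kt<\varepsilon$, so $f_\rho(\kappa t)\le f_\rho(2^kt)\le\mu^kf_\rho(t)$. Hence (H1) implies \Dloc, and (D) covers all kernels of \cite[Ths.~4.5, 4.11 and~5.2]{BMS}.
\end{remark}

Assume (D). By (H0), $f_\rho$ tends to $0$ at infinity. There is therefore a non-negative Borel measure $\nu$ on $(0,\infty)$ with
\[
\nu((t,\infty))=|\Sn|\,f_\rho(t)\qquad\text{for a.e. }t>0 .
\]
We define the measure $J=\int\sigma_s\,d\nu(s)$ on $\Rn$ and set
\begin{gather*}
\psi(\xi)=\int(1-\cos(\xi\cdot z))\,dJ(z)=\int(1-\widehat\sigma(s\xi))\,d\nu(s),\\
Lg(x)=\frac12\int\big(g(x+z)+g(x-z)-2g(x)\big)\,dJ(z),\\
\omega(r)=\frac r{M(r)},\qquad h(r)=\frac{2M(r)}{r^2}=\frac2{r\,\omega(r)} .
\end{gather*}
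Part (i) of the next lemma identifies $h$ with the function that Pruitt \cite{Pru} associates with the L\'evy measure $J$. Comparisons like (iv) are standard in that context.

\begin{lemma}\label{le:symbol}
Let $\rho$ satisfy \textup{(D)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $h(r)=\int\min\{1,s^2/r^2\}\,d\nu(s)$. In particular, $h$ is decreasing, $r^2h(r)$ is increasing, and
\begin{equation}\label{eq:omega}
\frac tr\,\omega(r)\le\omega(t)\le\frac rt\,\omega(r)\qquad\text{for }0<t\le r .
\end{equation}
\item We have $\lambda(\xi)=i\xi|\xi|^{-2}\psi(\xi)$ for $\xi\ne0$. For $w\in C_c^\infty(\Rn)$, Schwartz functions $g$ and $p\in[1,\infty]$,
\begin{equation}\label{eq:L}
D_\rho\Delta w=L\nabla w\qquad\text{and}\qquad\|Lg\|_p\le Ch(1)\|g\|_{W^{2,p}} .
\end{equation}
\item Set $\beta=1/2$ if $n\ge2$, and $\beta=\log2/(2\log\kappa)$ if $n=1$. If $n=1$, then for $r>0$ and $t\ge1$,
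\begin{equation}\label{eq:1D}
r^2h(r)\le(1+\kappa^2)\int_{(0,r]}s^2\,d\nu(s)\qquad\text{and}\qquad\nu((tr,\infty))\le2t^{-2\beta}h(r).
\end{equation}
\item We have $c\,h(1/|\xi|)\le\psi(\xi)\le2h(1/|\xi|)$ for $\xi\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T(t)=\nu((t,\infty))$.

Part (i). By polar coordinates and Fubini's theorem, $M(r)=\int_0^rtT(t)\,dt=\frac12\int\min\{r,s\}^2d\nu(s)$. The other assertions follow.

Part (ii). Since $\int_0^\infty\min\{1,t\}T(t)\,dt<\infty$, Fubini's theorem gives
\[
-i\xi\cdot\lambda(\xi)=\int\!\!\int_0^\infty(\xi\cdot\theta)\sin(t\xi\cdot\theta)\,T(t)\,dt\,d\sigma(\theta)=\iint(1-\cos(s\xi\cdot\theta))\,d\nu(s)\,d\sigma(\theta)=\psi(\xi).
\]
This determines $\lambda(\xi)$, which is parallel to $\xi$. The identity in \eqref{eq:L} follows because $L$ has symbol $-\psi$. For the inequality, note that the second difference in the definition of $L$ has $L^p$ norm at most $C\min\{1,|z|^2\}\|g\|_{W^{2,p}}$.

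Part (iii). By right-continuity, $T(\kappa t)\le T(t)/2$ for all $t>0$. Hence
\[
T(r)\le T(r/\kappa)-T(r)\le\kappa^2r^{-2}\int_{(0,r]}s^2\,d\nu(s),
\]
which gives the first inequality. The second follows by iteration and from $T(r)\le h(r)$.

Part (iv). The upper bound follows from $1-\cos t\le2\min\{1,t^2\}$. For $n\ge2$, the continuous function $1-\widehat\sigma$ is positive outside $0$, behaves like $|\xi|^2/(2n)$ at $0$, and tends to $1$ at infinity. Thus
\begin{equation}\label{eq:sigma}
1-\widehat\sigma(\xi)\ge c\min\{1,|\xi|^2\},
\end{equation}
which gives the lower bound. For $n=1$, combine \eqref{eq:1D} with $1-\cos t\ge t^2/3$ for $|t|\le1$.
\end{proof}

\begin{remark}[Scaling]\label{re:scaling}
For $r>0$, the kernel obtained by replacing $f_\rho$ with $f_\rho(r\,\cdot)/h(r)$ satisfies (D) with the same $\kappa$. We mark the objects attached to it by the subscript $r$. Then
\[
\psi_r(\xi)=\frac{\psi(\xi/r)}{h(r)},\qquad h_r(t)=\frac{h(rt)}{h(r)},\qquad\lambda_r(\xi)=\frac{\lambda(\xi/r)}{rh(r)},\qquad\omega_r(t)=rh(r)\,\omega(rt).
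\]
In particular, $h_r(1)=1$.
\end{remark}

\section{Inversion of the symbol}\label{se:inversion}

The aim of this section is to estimate $1/\psi_r$ on a fixed annulus, uniformly in $r$ and $\rho$, and to pass from annuli to the whole space. Throughout, $\rho$ satisfies (D), and $\eta,\tilde\eta\in C_c^\infty(\Rn\setminus\{0\})$ are fixed functions with $\tilde\eta=1$ on $\supp\eta$.

\subsection{Estimates on an annulus}

The measure $\sigma_s$ is singular, but for $n\ge2$ the convolution of two large spheres has a slowly varying density. This takes the place of smoothness assumptions on $\rho$.

\begin{lemma}\label{le:spheres}
If $n\ge2$, then $\sup_{s,t\ge R}\|\eta\,\widehat\sigma_s\widehat\sigma_t\|_A\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $s\le t$. The measure $\sigma_s*\sigma_t$ is the law of $s\theta+t\theta'$, where $\theta,\theta'$ are independent and uniform on $\Sn$. It is rotation invariant, and $|s\theta+t\theta'|^2=s^2+t^2+2st\,\theta\cdot\theta'$. The product $\theta\cdot\theta'$ has the density $w_0(\tau)=c_n(1-\tau^2)^{(n-3)/2}$ on $(-1,1)$. For $w\in L^1(-1,1)$, extended by zero, set
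\[
g_w(x)=\frac{|x|^{2-n}}{|\Sn|\,st}\;w\Big(\frac{|x|^2-s^2-t^2}{2st}\Big).
\]
A change of variables shows that $\|g_w\|_1=\|w\|_{L^1(-1,1)}$ and that $g_{w_0}$ is the density of $\sigma_s*\sigma_t$.

Let $w\in C_c^1((-1+a,1))$ with $a>0$. On the support of $g_w$ we have $\sqrt{2a}\,s\le|x|\le2t$. Since
\[
\nabla g_w=(2-n)\frac x{|x|^2}\,g_w+\frac x{st}\,g_{w'},
\]
we get $\|\nabla g_w\|_1\le C_w/s$, with $C_w$ independent of $s$ and $t$. As $\int\eta^\vee=\eta(0)=0$, it follows that
\[
\|\eta^\vee*g_{w_0}\|_1\le\|\eta\|_A\|w-w_0\|_{L^1(-1,1)}+\frac{C_w}s\int_{\Rn}|y|\,|\eta^\vee(y)|\,dy .
\]
We conclude by choosing first $w$ close to $w_0$ and then $R$ large.
\end{proof}

We will use the L\'evy--Khintchine theorem \cite[Th.~8.1]{Sato} in the following form. If $J'$ is a symmetric measure on $\Rn\setminus\{0\}$ with $\int\min\{1,|z|^2\}\,dJ'<\infty$, then $\exp\big(-\int(1-\cos(\xi\cdot z))\,dJ'(z)\big)$ is the Fourier transform of a probability measure.

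\begin{proposition}\label{pr:decay}
For all $r,t>0$ we have $\|\eta\,e^{-t\psi_r}\|_A\le Ce^{-ct}$.
\end{proposition}

\begin{proof}
By Remark~\ref{re:scaling} we may assume $r=1$ and $h(1)=1$. If $n=1$, let $R=1$. If $n\ge2$, use Lemma~\ref{le:spheres} to fix $R\ge1$, depending only on $n$ and $\tilde\eta$, such that $\|\tilde\eta\,\widehat\sigma_s\widehat\sigma_{s'}\|_A\le1/4$ for $s,s'\ge R$.

Write $\psi=\psi^0+\psi^\infty$, where the two terms correspond to the restrictions of $\nu$ to $(0,R]$ and to $(R,\infty)$. Both $e^{-t\psi^0}$ and $e^{-t\psi^\infty}$ are Fourier transforms of probability measures. It therefore suffices to prove the estimate with $\psi$ replaced by one of $\psi^0,\psi^\infty$. Let $\Lambda=\nu((R,\infty))$, so that $\int_{(0,R]}\min\{1,s^2\}\,d\nu=1-\Lambda$.

\smallskip
\textit{Case 1: $n=1$ or $\Lambda\le1/2$.} We claim that $\psi^0(\xi)\ge c\min\{1,|\xi|^2\}$. For $n\ge2$ this follows from \eqref{eq:sigma}. For $n=1$, put $\ell=\min\{1,1/|\xi|\}$. Then \eqref{eq:1D} gives
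\[
\psi^0(\xi)\ge\frac{\xi^2}3\int_{(0,\ell]}s^2\,d\nu\ge c\,\xi^2\ell^2h(\ell)\ge c\,\xi^2\ell^2 ,
\]
as claimed. Next, every derivative of $\xi\mapsto1-\cos(\xi\cdot z)$ is bounded by a multiple of $|z|^2$ when $|z|\le R$ and $\xi$ ranges over a bounded set. Since $\int_{(0,R]}s^2d\nu\le R^2$, the derivatives of $\psi^0$ up to order $n+1$ are bounded by $C$ on $\supp\eta$. Hence
\[
\|\eta\,e^{-t\psi^0}\|_A\le C\|\eta\,e^{-t\psi^0}\|_{C^{n+1}}\le C(1+t)^{n+1}e^{-ct},
\]
which is enough after decreasing $c$.

\smallskip
\textit{Case 2: $n\ge2$ and $\Lambda>1/2$.} We have $\psi^\infty=\Lambda(1-b)$, where $b=\Lambda^{-1}\int_{(R,\infty)}\widehat\sigma_s\,d\nu(s)$ is the Fourier transform of a probability measure. The choice of $R$ gives $\|\tilde\eta\,b^2\|_A\le1/4$. Since $\eta=\eta\tilde\eta$, we obtain $\|\eta\,b^k\|_A\le4^{-\lfloor k/2\rfloor}\|\eta\|_A\le2^{1-k}\|\eta\|_A$. Therefore
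\[
\|\eta\,e^{-t\psi^\infty}\|_A\le e^{-t\Lambda}\sum_{k\ge0}\frac{(t\Lambda)^k}{k!}\|\eta\,b^k\|_A\le2\|\eta\|_A\,e^{-t\Lambda/2}\le2\|\eta\|_A\,e^{-t/4}.\qedhere
\]
\end{proof}

With $\beta$ as in Lemma~\ref{le:symbol}, we introduce the submultiplicative norm
\[
\|m\|_*=\|m\|_A+\sup_{\xi\ne\xi'}\frac{|m(\xi)-m(\xi')|}{|\xi-\xi'|^\beta}.
\]

\begin{proposition}\label{pr:inverse}
For all $r>0$ and $\ell\ge1$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|\eta\,\psi_r\|_*+\|\eta/\psi_r\|_*\le C$;
\item $\displaystyle\int_{|y|\ge\ell}|(\eta/\psi_r)^\vee(y)|\,dy\le C\,\frac{h(\ell r)}{h(r)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Again let $r=1$ and $h(1)=1$. By Lemma~\ref{le:symbol}, $\psi\asymp1$ on $\supp\eta$. With $k_t=(\eta e^{-t\psi})^\vee$ we thus have
\begin{equation}\label{eq:resolvent}
(\eta/\psi)^\vee=\int_0^\infty k_t\,dt .
\end{equation}

Part (i). The bound on $\|\eta\psi\|_A=\|L\eta^\vee\|_1$ follows from \eqref{eq:L}, and the bound on $\|\eta/\psi\|_A$ from \eqref{eq:resolvent} and Proposition~\ref{pr:decay}. It remains to show that $|\psi(\xi)-\psi(\xi')|\le C|\xi-\xi'|^\beta$ for $\xi,\xi'\in\supp\eta$.

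The contribution of $s\le1$ to $\psi$ is Lipschitz on bounded sets, as in Case~1 above. Let $s>1$. If $n\ge2$, the radial function $\widehat\sigma$ satisfies $|\widehat\sigma(\xi)|+|\nabla\widehat\sigma(\xi)|\le C|\xi|^{-1/2}$ by the decay of Bessel functions \cite[App.~B]{Gra}. Hence
\[
|\widehat\sigma(s\xi)-\widehat\sigma(s\xi')|\le C\min\{s^{-1/2},s^{1/2}|\xi-\xi'|\}\le C|\xi-\xi'|^{1/2},
\]
and we integrate using $\nu((1,\infty))\le1$. If $n=1$, then $|\cos s\xi-\cos s\xi'|\le2s^\beta|\xi-\xi'|^\beta$, and $\int_{(1,\infty)}s^\beta d\nu\le C$ by \eqref{eq:1D}.

\smallskip
Part (ii). Let $\pi_t$ be the probability measure with $\widehat\pi_t=e^{-t\psi}$, and let $a>0$. The mean of $1-\cos(\xi\cdot y)$ over $\xi\in B_{1/a}$ is at least $c$ when $|y|\ge a$. Moreover, $1-e^{-t\psi}\le2th(a)$ on $B_{1/a}$. This gives the classical bound $\pi_t(\{|y|\ge a\})\le Cth(a)$, cf.~\cite{Pru}. Since $k_t=\eta^\vee*\pi_t$ and $h(\ell)\ge\ell^{-2}$,
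\[
\int_{|y|\ge\ell/2}|k_t|\le\int_{|y|\ge\ell/4}|\eta^\vee|+Cth(\ell/4)\le C(1+t)h(\ell).
\]
The same holds for $\tilde k_t=(\tilde\eta e^{-t\psi})^\vee$. Now $k_{2t}=k_t*\tilde k_t$, so Proposition~\ref{pr:decay}, applied to $\eta$ and to $\tilde\eta$, yields
\[
\int_{|y|\ge\ell}|k_{2t}|\le\|\tilde k_t\|_1\int_{|y|\ge\ell/2}|k_t|+\|k_t\|_1\int_{|y|\ge\ell/2}|\tilde k_t|\le C(1+t)e^{-ct}h(\ell).
\]
We conclude by \eqref{eq:resolvent}.
\end{proof}

\subsection{Summation over the annuli}

Fix a real radial $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. The function $\varphi=\chi-\chi(2\,\cdot)$ is supported in $\mathcal C=\{1/2\le|\xi|\le2\}$. From now on we take $\tilde\eta=1$ on $\mathcal C$. The following lemma is a special case of results of Carbery \cite{Car} and Seeger \cite{See}. We include its short proof.

\begin{lemma}\label{le:glue}
Let $1<p<\infty$, and let $m_j$, $j\in\mathbb Z$, be supported in $\mathcal C$ with $\|m_j\|_*\le1$. Then $m=\sum_jm_j(2^{-j}\cdot)$ is an $L^p$ Fourier multiplier of norm at most $C$.
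\end{lemma}

\begin{proof}
Multiplier bounds are preserved under bounded pointwise convergence, so we may assume that the sum is finite. Define $m_{j,l}$ by $m_{j,l}^\vee=\chi(2^{-l}\cdot)\,m_j^\vee$ for $l\ge0$, and let $m_{j,-1}=0$. For $l\ge0$, the function $m_{j,l}$ is a mollification of $m_j$ at scale $2^{-l}$, so $\|m_{j,l}-m_j\|_\infty\le C2^{-l\beta}$. The functions $H_{j,l}=(\tilde\eta\,(m_{j,l}-m_{j,l-1}))^\vee$ therefore satisfy
\[
\|\widehat H_{j,l}\|_\infty\le C2^{-l\beta},\qquad\|H_{j,l}\|_1+\|\nabla H_{j,l}\|_1\le C,\qquad\int|x|\,|H_{j,l}(x)|\,dx\le C2^l .
\]
Let $K_l=\sum_j2^{jn}H_{j,l}(2^j\cdot)$. Then $\|\widehat K_l\|_\infty\le C2^{-l\beta}$ and $m=\sum_{l\ge0}\widehat K_l$. For $y\ne0$,
\[
\int_{|x|\ge2|y|}|K_l(x-y)-K_l(x)|\,dx\le C\sum_j\min\Big\{2^j|y|,\,1,\,\frac{2^l}{2^j|y|}\Big\}\le C(1+l).
\]
By the Calder\'on--Zygmund theorem \cite[Th.~5.3.3]{Gra}, convolution with $K_l$ is of weak type $(1,1)$ with constant $C(1+l)$. For $1<p\le2$, Marcinkiewicz interpolation bounds its norm on $L^p$ by $C(1+l)2^{-2l\beta(1-1/p)}$, which is summable in $l$. The case $p>2$ follows by duality.
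\end{proof}

We can now recover each frequency band of $u$ from $D_\rho u$. For $j\in\mathbb Z$, let $S_ju=2^{jn}\chi^\vee(2^j\cdot)*u$, and define the vector field $V_j$ by
\begin{equation}\label{eq:Vj}
\widehat V_j(\xi)=\frac{-i\xi\,\varphi(2^{-j}\xi)}{\psi(\xi)}=\frac{\omega(2^{-j})}2\,v_j(2^{-j}\xi),\qquad\text{where}\quad v_j(\xi)=\frac{-i\xi\,\varphi(\xi)}{\psi_{2^{-j}}(\xi)} .
\end{equation}
Proposition~\ref{pr:inverse}\,(i) and Lemma~\ref{le:symbol}\,(ii) show that
\begin{equation}\label{eq:block}
\|v_j\|_*\le C,\qquad\|V_j\|_1\le C\omega(2^{-j}),\qquad S_ju-S_{j-1}u=V_j*D_\rho u\quad\text{for }u\in C_c^\infty(\Rn).
\end{equation}

\section{Poincar\'e inequalities and compact embeddings}\label{se:Poincare}

In this section we first estimate the optimal Poincar\'e constant from both sides, and then deduce the main theorem. The relevant quantity is
\[
\Theta_p(R)=\sup_{0<r\le R}\omega(r)\quad\text{for }1<p<\infty,\qquad\Theta_1(R)=\Theta_\infty(R)=\int_0^R\omega(r)\,\frac{dr}r=\int_0^R\frac{dr}{M(r)} .
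\]
Under (D), it follows from \eqref{eq:omega} that $\Theta_p(aR)\le a\,\Theta_p(R)$ for $a\ge1$. In particular, the finiteness of $\Theta_p(R)$ does not depend on $R$. It also follows that
\begin{equation}\label{eq:sums}
\omega(R)^m\le m\int_0^R\omega(r)^m\frac{dr}r\asymp\sum_{2^{-j}\le R}\omega(2^{-j})^m\qquad\text{for }m=1,2.
\end{equation}

\subsection{The optimal constant}

\begin{lemma}\label{le:high}
Let $\rho$ satisfy \textup{(D)}, let $p\in[1,\infty]$ and assume $\Theta_p(1)<\infty$. For every $k\in\mathbb Z$ and every compactly supported $u\in H^{\rho,p}(\Rn)$,
\[
\|u-S_ku\|_p\le C\,\Theta_p(2^{-k})\,\|D_\rho u\|_p .
\]
\end{lemma}

\begin{proof}
By mollification, (F2) and the lower semicontinuity of $\|\cdot\|_p$ under a.e.\ convergence, we may assume $u\in C_c^\infty(\Rn)$. Then $u-S_ku$ is obtained from $D_\rho u$ by applying the multiplier $\sum_{j>k}\widehat V_j$. For $1<p<\infty$, its norm is at most $C\sup_{j>k}\omega(2^{-j})$ by \eqref{eq:Vj}, \eqref{eq:block} and Lemma~\ref{le:glue}. For $p\in\{1,\infty\}$, its norm is at most $\sum_{j>k}\|V_j\|_1\le C\Theta_1(2^{-k})$ by \eqref{eq:block} and \eqref{eq:sums}.
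\end{proof}

For the lower bounds we fix a radial $w\in C_c^\infty(B_1)$ with $\Delta w(0)=1$ and set $u_r=(\Delta w)(\cdot/r)$. By \eqref{eq:L} and Remark~\ref{re:scaling},
\begin{equation}\label{eq:G}
\omega(r)\,D_\rho u_r=G_r(\cdot/r),\qquad\text{where}\quad G_r=2L_r\nabla w .
\end{equation}
Since $h_r(1)=1$, the inequality in \eqref{eq:L} gives, for $p\in[1,\infty]$,
\begin{equation}\label{eq:bump}
\omega(r)\,\|D_\rho u_r\|_p\le Cr^{n/p}\qquad\text{and}\qquad\|u_r\|_p=r^{n/p}\|\Delta w\|_p .
\end{equation}

\begin{proposition}\label{pr:lower}
Let $\rho$ satisfy \textup{(D)} and let $p\in[1,\infty]$. If $P<\infty$ and $\|u\|_p\le P\|D_\rho u\|_p$ for all $u\in C_c^\infty(B_R)$, then $\Theta_p(R)\le CP$.
\end{proposition}

\begin{proof}
The scaling of Remark~\ref{re:scaling} with $r=R$ turns $B_R$ into $B_1$ and multiplies both $P$ and $\Theta_p(R)$ by $Rh(R)$. We may thus assume $R=1$ and $h(1)=1$, that is, $\omega(1)=2$.

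\smallskip
\textit{Step 1: $1<p<\infty$.} By \eqref{eq:bump}, $P\ge c\,\omega(r)$ for all $r\le1$, which is the claim. The same argument gives $P\ge c$ for $p\in\{1,\infty\}$.

\smallskip
\textit{Step 2: $p=\infty$.} The field $G_r$ is odd, and $\|\nabla G_r\|_\infty\le C$ by \eqref{eq:L}. Hence $|G_r(x)|\le C|x|$. Let now $|x|\ge2$. Then $G_r(x)=2\int\nabla w(x+z)\,dJ_r(z)$. The $\sigma_s$-measure of the unit ball centred at $-x$ is at most $Cs^{1-n}$, and it vanishes unless $s>|x|/2$. Therefore
\[
|G_r(x)|\le C|x|^{1-n}\,\nu_r((|x|/2,\infty))\le C|x|^{-2\beta},
\]
where we use $\nu_r((1,\infty))\le1$ if $n\ge2$, and \eqref{eq:1D} if $n=1$.

Consider $u=\sum_{j=0}^N\omega(2^{-j})u_{2^{-j}}\in C_c^\infty(B_1)$. By \eqref{eq:G},
\[
|D_\rho u(x)|\le C\sum_j\min\{2^j|x|,(2^j|x|)^{-2\beta}\}\le C,\qquad\text{while}\quad u(0)=\sum_{j=0}^N\omega(2^{-j}).
\]
We let $N\to\infty$ and apply \eqref{eq:sums}.

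\smallskip
\textit{Step 3: $p=1$.} Since $P\ge c$, it suffices to show that $P\ge cN$ for every real number $N$ with $20\le N\le\Theta_1(1)/4$. We adapt the classical argument, based on the Fej\'er kernel and the sawtooth function, that restricts the sine coefficients of an integrable function.

By \eqref{eq:omega}, $\omega(r)\le2/r$ for $r\le1$, so $\int_{1/N}^1\omega(r)\,dr/r\le2N$. As $h$ is decreasing,
\[
2N\le\int_0^{1/N}\omega(r)\frac{dr}r=2\int_N^\infty\frac{d\tau}{h(1/\tau)}\le2N\sum_{k\ge1}\frac1{h(1/(kN))}.
\]
By Lemma~\ref{le:symbol}\,(iv), the numbers $q_k=\psi(kNe_1)$ therefore satisfy $\sum_{k\ge1}1/q_k\ge1/2$ and $q_k\ge c$. The sums $\sum_{k\ge1}(1-k/K)_+/q_k$ vanish for $K=1$. As the integer $K$ grows, they increase to $\sum_k1/q_k$ in steps bounded by $C$. We can thus choose $K$ such that
\begin{equation}\label{eq:ak}
\frac14\le\sum_{k\ge1}a_k\le C,\qquad\text{where}\quad a_k=\frac{(1-k/K)_+}{q_k}.
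\end{equation}
Fix $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$, and define
\[
W(x)=\sum_{k\ge1}\frac{a_k}{kN}\sin(kNx_1),\qquad g(x)=\partial_1W(x)=\sum_{k\ge1}a_k\cos(kNx_1),\qquad u=\Delta(\zeta W).
\]
We denote by $\langle\cdot\rangle$ the mean of a $2\pi/N$-periodic function of $x_1$. Since $N\ge20$, the integral of a non-negative function of this kind over any ball of radius $1/2$ or $1$ is comparable to its mean.

We test $\Delta W$ against the function $\sum_{k\ge1}k^{-1}\sin(kNx_1)$, whose modulus is at most $\pi/2$. This gives $\pi\langle|\Delta W|\rangle\ge N\sum_ka_k$. Since $u=\Delta W$ on $B_{1/2}$, we obtain $\|u\|_1\ge cN$.

It remains to prove $\|D_\rho u\|_1\le C$. By \eqref{eq:L}, $D_\rho u=L(\zeta g)e_1+L(W\nabla\zeta)$. Let $\vartheta$ be $\zeta$ or one of its first derivatives, and let $b\in\{g,W\}$. With $d_zb=b(\cdot+z)-b$, the symmetry of $J$ gives
\begin{equation}\label{eq:product}
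L(\vartheta b)=\vartheta\,Lb+b\,L\vartheta+\int d_z\vartheta\;d_zb\;dJ(z).
\end{equation}
We bound the $L^1$ norms of the three terms.

The function $1-2Lg=1+2\sum_k(1-k/K)_+\cos(kNx_1)$ is a Fej\'er kernel, so it is non-negative with mean one. Hence $\langle|Lg|\rangle\le1$. Also, $\langle|LW|^2\rangle\le\sum_k(kN)^{-2}\le1$. Thus $\|\vartheta Lb\|_1\le C$.

Next, $\|b\|_\infty\le C$ by \eqref{eq:ak}, so $\|bL\vartheta\|_1\le C$ by \eqref{eq:L}.

Finally, $d_z\vartheta$ is supported in two unit balls and bounded by $C\min\{1,|z|\}$. By the Cauchy--Schwarz inequality, Parseval's identity and $h(1)=1$, the last term of \eqref{eq:product} has $L^1$ norm at most
\[
C\int\min\{1,|z|\}\,\langle|d_zb|^2\rangle^{1/2}\,dJ(z)\le C\Big(\int\langle|d_zb|^2\rangle\,dJ(z)\Big)^{1/2}\le C\Big(\sum_ka_k^2q_k\Big)^{1/2}.
\]
This is at most $C$, by $a_kq_k\le1$ and \eqref{eq:ak}. Hence $\|D_\rho u\|_1\le C$, and so $P\ge cN$.
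\end{proof}

\begin{theorem}\label{th:constant}
Let $\rho$ satisfy \textup{(D)} and let $p\in[1,\infty]$. If $\Omega$ is bounded and contains a ball of radius $R$, then
\[
c\,\Theta_p(R)\le P_p(\Omega)\le C\,\Theta_p(|\Omega|^{1/n}).
\]
In particular, $P_p(B_R)\asymp\Theta_p(R)$. The constants depend only on $n$ and $p$, and on $\kappa$ if $n=1$.
\end{theorem}

\begin{proof}
The lower bound follows from Proposition~\ref{pr:lower} by translation. For the upper bound we may assume $\Theta_p(1)<\infty$. Let $u\in H_0^{\rho,p}(\Omega)$. By H\"older's inequality,
\[
\|S_ku\|_{L^p(\Omega)}\le|\Omega|^{1/p}\,2^{kn}\|\chi^\vee\|_\infty\|u\|_1\le2^{kn}|\Omega|\,\|\chi^\vee\|_\infty\|u\|_p .
\]
Take the largest $k\in\mathbb Z$ with $2^{kn}|\Omega|\,\|\chi^\vee\|_\infty\le1/2$. Then $2^{-k}\le C|\Omega|^{1/n}$ and $\|u\|_p\le2\|u-S_ku\|_p$. Lemma~\ref{le:high} finishes the proof.
\end{proof}

\subsection{Necessary and sufficient conditions}

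To remove the assumptions on $\rho$ away from the origin, we use a standard compactness argument, often attributed to Peetre. It does not need reflexivity, unlike the argument of \cite[Prop.~3.10\,(ii)]{BMS}, from which we borrow the proof of injectivity.

\begin{lemma}\label{le:Peetre}
Let $\Omega$ be bounded and $p\in[1,\infty]$. Suppose that there are $P<\infty$ and a compact linear operator $K$ from $H_0^{\rho,p}(\Omega)$ into $L^p$ such that $\|u\|_p\le P(\|D_\rho u\|_p+\|Ku\|_p)$ for all $u\in H_0^{\rho,p}(\Omega)$. Then $P_p(\Omega)<\infty$.
\end{lemma}

\begin{proof}
Otherwise there are $u_j$ with $\|u_j\|_p=1$ and $\|D_\rho u_j\|_p\to0$. Along a subsequence $Ku_j$ converges, and then $(u_j)$ is a Cauchy sequence in $H_0^{\rho,p}(\Omega)$. Its limit satisfies $\|u\|_p=1$ and $D_\rho u=0$.

The continuous function $\lambda$ is not identically zero. Indeed, $e_1\cdot D_\rho v(0)>0$ if $v(x)=x_1\zeta(x)$ with $0\le\zeta\in C_c^\infty(\Rn)$ and $\zeta(0)>0$. By (F1) and (F2), the Fourier transform of any mollification of $u$ vanishes on the non-empty open set $\{\lambda\ne0\}$. It is analytic, so it vanishes everywhere. Hence $u=0$, a contradiction.
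\end{proof}

\begin{theorem}\label{th:main}
Let $\rho$ satisfy \textup{(H0)} and \Dloc, and let $\Omega$ be bounded.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $1<p<\infty$, the Poincar\'e inequality \eqref{eq:P} holds for some $P<\infty$ if and only if $\liminf_{r\downarrow0}M(r)/r>0$.
\item For $1<p<\infty$, the embedding of $H_0^{\rho,p}(\Omega)$ into $L^p(\Rn)$ is compact if and only if $\lim_{r\downarrow0}M(r)/r=\infty$.
\item For $p\in\{1,\infty\}$, the Poincar\'e inequality, the compactness of the embedding and the condition $\int_0^1dr/M(r)<\infty$ are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Step 1: Reduction to \textup{(D)}.} Let $\rho_0=\rho\one_{B_\delta}$ satisfy (D), and let $F$ be as in (F3). The map $u\mapsto F*u$ is compact from $L^p(\Omega)$ to $L^p(\Rn,\Rn)$ for every $p\in[1,\infty]$. For $F\in C_c^\infty$ this follows from the Arzel\`a--Ascoli theorem, and in general from approximation of $F$ in $L^1$. By Lemma~\ref{le:Peetre}, the Poincar\'e inequality holds for $\rho$ if and only if it holds for $\rho_0$. The spaces and the conditions on $M$ are also the same for both kernels. We may therefore assume (D).

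\smallskip
\textit{Step 2: Poincar\'e inequality.} By Theorem~\ref{th:constant}, it holds if and only if $\Theta_p(1)<\infty$. Since $\omega$ is continuous on $(0,\infty)$, this is the condition stated in (i) and (iii).

\smallskip
\textit{Step 3: Compactness.} The conditions on $M$ in (ii) and (iii) say that $\Theta_p(R)\to0$ as $R\downarrow0$. If this holds, Lemma~\ref{le:high} shows that the embedding is the limit in operator norm of the maps $u\mapsto\one_\Omega S_ku$. These maps are compact by the Arzel\`a--Ascoli theorem, and so is their limit.

Conversely, let the embedding be compact. Lemma~\ref{le:Peetre} with $Ku=u$ gives the Poincar\'e inequality, which completes the proof of (iii). For (ii), assume $0\in\Omega$ and suppose that $\inf_j\omega(r_j)>0$ for some sequence $r_j\to0$. By \eqref{eq:bump}, for large $j$ the functions $r_j^{-n/p}u_{r_j}$ form a bounded sequence in $H_0^{\rho,p}(\Omega)$. They have a fixed positive $L^p$ norm and tend to zero a.e., which contradicts compactness.
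\end{proof}

\begin{example}\label{ex:kernels}
The following kernels satisfy (D).
\begin{enumerate}[label=(\alph*)]
\item Let $\rho(x)=\one_{B_\delta}(x)|x|^{1-n}\log^a(1/|x|)$ with $\delta$ small and $a\in\R$, where $a\ge0$ if $n=1$. Then $M(r)\asymp r\log^a(1/r)$ near $0$. For $1<p<\infty$, the Poincar\'e inequality holds exactly when $a\ge0$, and compactness exactly when $a>0$. For $p\in\{1,\infty\}$, each holds exactly when $a>1$. None of these kernels satisfies (H3).
\item Let $n\ge2$, $r_k=2^{-2^k}$ and $f_\rho=\sum_{k\ge1}r_k^{-3/2}\one_{(0,r_k)}$. Then $r_{k+1}f_\rho(r_{k+1})\le Cr_k^{1/2}$, so both conditions in \eqref{eq:old} fail. On the other hand, for $r_{k+1}\le r\le r_k$,
\[
M(r)\ge c\,(r_k+r^2r_k^{-3/2})\ge c\,r\,r_k^{-1/4}\ge c\,r^{7/8}.
\]
Hence the Poincar\'e inequality and the compact embedding hold for all $p\in[1,\infty]$.
\item For $\rho(x)=(1-\alpha)|x|^{1-n-\alpha}$ we have $\omega(r)=r^\alpha/|\Sn|$, and we may take $\kappa=2$. Uniformly in $\alpha\in(0,1)$, we find $P_p(B_1)\asymp1$ for $1<p<\infty$, and $P_1(B_1)\asymp P_\infty(B_1)\asymp1/\alpha$.
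\end{enumerate}
\end{example}

\section{Fundamental theorem of calculus}\label{se:FTC}

We now add up the fields $V_j$ of \eqref{eq:Vj}. Formally, their sum is minus the gradient of the Green function of $L$. A representation of $V_\rho$ as a gradient is also used in \cite{BP}.

\begin{theorem}\label{th:FTC}
Let $\rho$ satisfy \textup{(D)}, and let $\rho\in L^1(\R)$ if $n=1$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\int_0^1dr/M(r)<\infty$;
\item there is a vector field $V_\rho\in L^1+L^\infty$ such that $u=V_\rho*D_\rho u$ for all $u\in C_c^\infty(\Rn)$.
\end{enumerate}
In this case, the identity holds a.e.\ for every compactly supported $u\in H^{\rho,p}(\Rn)$, $p\in[1,\infty]$. Moreover, $V_\rho$ can be chosen of the form $q(|x|)x/|x|$ with $q$ continuous on $(0,\infty)$, and such that for all $R>0$ and $x\ne0$,
\begin{equation}\label{eq:Vbounds}
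\int_{B_R}|V_\rho|\,dx\le C\int_0^R\frac{dr}{M(r)}\qquad\text{and}\qquad|V_\rho(x)|\le\frac C{|x|^n\,\omega(|x|)}\int_0^{|x|}\omega(t)^2\,\frac{dt}t .
\end{equation}
If $\rho$ has compact support and \textup{(a)} fails, then no locally finite vector measure $V_\rho$ satisfies the identity in \textup{(b)}.
\end{theorem}

\begin{proof}
\textit{Step 1: Necessity.} If (b) holds, Young's inequality gives $\|u\|_1\le P\|D_\rho u\|_1$ for some $P<\infty$ and all $u\in C_c^\infty(B_1)$. Proposition~\ref{pr:lower} then yields (a). If $\rho$ has compact support, the values of $V_\rho*D_\rho u$ on $B_1$ involve $V_\rho$ only on a fixed bounded set. The same argument then applies to locally finite measures.

\smallskip
\textit{Step 2: Bounds on $V_j$.} By \eqref{eq:Vj}, $V_j(x)=\frac12\omega(2^{-j})2^{jn}v_j^\vee(2^jx)$. The field $v_j$ is supported in $\mathcal C$, bounded by $C$, purely imaginary and equivariant under orthogonal maps. Hence $v_j^\vee$ is smooth, tends to zero at infinity, and has the form $v_j^\vee(y)=\gamma_j(|y|)y/|y|$ with $\gamma_j$ real. It vanishes at $0$ and satisfies $|v_j^\vee(y)|\le C\min\{1,|y|\}$. Together with \eqref{eq:omega}, this gives
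\begin{equation}\label{eq:Vlow}
|V_j(x)|\le C\omega(2^{-j})\,2^{j(n+1)}R\le C\omega(R)\,2^{jn}\qquad\text{for }|x|\le R<2^{-j}.
\end{equation}
For $\ell\ge1$, we apply Proposition~\ref{pr:inverse}\,(ii) to the functions $\eta(\xi)=\xi_a\xi_b\varphi(\xi)$, $1\le a,b\le n$, and find
\[
|\gamma_j(\ell)|\le\int_\ell^\infty|\gamma_j'(t)|\,dt\le C\ell^{1-n}\int_{|y|\ge\ell}|\nabla v_j^\vee|\,dy\le C\ell^{1-n}\,\frac{h(2^{-j}\ell)}{h(2^{-j})}.
\]
Taking $\ell=2^j|x|$ and recalling $h(r)=2/(r\omega(r))$, we obtain
\begin{equation}\label{eq:Vhigh}
|V_j(x)|\le C\,\frac{\omega(2^{-j})^2}{|x|^n\,\omega(|x|)}\qquad\text{for }|x|\ge2^{-j}.
\end{equation}

\smallskip
\textit{Step 3: Summation.} Assume (a). By \eqref{eq:sums}, $\sum_{j\ge0}\omega(2^{-j})<\infty$. Hence, by \eqref{eq:Vlow} and \eqref{eq:Vhigh}, the series $U=\sum_{j\in\mathbb Z}|V_j|$ converges locally uniformly on $\Rn\setminus\{0\}$. We set $V_\rho=\sum_jV_j$, which has the stated form.

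Both bounds in \eqref{eq:Vbounds} hold even for $U$. For the second, add \eqref{eq:Vhigh} and \eqref{eq:Vlow} with $R=|x|$, and use \eqref{eq:sums} with $m=2$. For the first, \eqref{eq:block}, \eqref{eq:Vlow} and \eqref{eq:sums} give
\[
\int_{B_R}U\,dx\le C\sum_{2^{-j}\le R}\omega(2^{-j})+C\omega(R)R^n\sum_{2^{-j}>R}2^{jn}\le C\,\Theta_1(R).
\]

Next we check that $U\in L^1+L^\infty$. If $n\ge2$, this follows from $\sum_{j>0}\|V_j\|_1<\infty$ and from $\|V_j\|_\infty\le C\omega(2^{-j})2^{jn}\le C\omega(1)2^{j(n-1)}$ for $j\le0$. If $n=1$ and $\rho\in L^1$, then $\omega(t)/t$ lies between two positive constants for $t\ge1$. The bounds just proved then show that $U$ is integrable on $B_1$ and bounded outside $B_1$.

\smallskip
\textit{Step 4: The identity.} For $u\in C_c^\infty(\Rn)$, \eqref{eq:block} gives $S_Nu-S_{-N}u=\sum_{-N<j\le N}V_j*D_\rho u$. As $N\to\infty$, the left-hand side tends to $u$ uniformly. The right-hand side tends to $V_\rho*D_\rho u$ pointwise, by dominated convergence and $D_\rho u\in L^1\cap L^\infty$. This proves (b).

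If $u\in H^{\rho,p}(\Rn)$ has compact support, then $D_\rho u\in L^1$. Indeed, in (F3) the term $D_{\rho_0}u\in L^p$ has compact support, and $F*u\in L^1$. We apply (b) to mollifications of $u$ and pass to the limit, using that convolution with $V_\rho$ is continuous from $L^1$ to $L^1+L^\infty$.
\end{proof}

\begin{corollary}\label{co:H3}
Let $\rho$ be as in Theorem~\ref{th:FTC} and satisfy \textup{(H3)}. Then \eqref{eq:FTC} holds and, with constants depending on $\rho$,
\[
|V_\rho(x)|\le\frac C{|x|^{n-1}M(|x|)}\le\frac{C'}{|x|^{2n-1}\rho(x)}\qquad\text{for }0<|x|<\varepsilon .
\]
\end{corollary}

\begin{proof}
For $0<a\le1$ and $r<\varepsilon$, (H3) gives $M(ar)=a^n\int_{B_r}\rho(ax)\,dx\ge c\,a^{1-\alpha}M(r)$. Thus $\omega(ar)\le Ca^\alpha\omega(r)$. This implies \eqref{eq:Dini} and, by \eqref{eq:Vbounds}, the first bound. The second follows from $M(r)\ge\frac12|\Sn|\,r^2f_\rho(r)=\frac12|\Sn|\,r^n\overline\rho(r)$.
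\end{proof}

\begin{example}
Formula \eqref{eq:FTC} holds for the sharply truncated kernel $\one_{B_\delta}(x)|x|^{1-n-\alpha}$ and for the kernel of Example~\ref{ex:kernels}\,(b), which both violate (H2). It holds for $\one_{B_\delta}(x)|x|^{-n}\log^{-2}(1/|x|)$ with small $\delta$, which violates (H4). For the kernels of Example~\ref{ex:kernels}\,(a), it holds if and only if $a>1$.
\end{example}

\section{Inclusion between spaces for different kernels}\label{se:inclusion}

We show here that, for $1<p<\infty$, the space $H_0^{\rho,p}(\Omega)$ depends on $\rho$ only through the size of $M_\rho$. In \cite[Th.~7.2]{BMS}, an inclusion is derived from a pointwise comparison of the kernels, under (H4) and regularity assumptions. Quotients of L\'evy exponents were treated by Ba\~nuelos and Bogdan \cite{BB} when one L\'evy measure dominates the other. In the next result the two measures may be mutually singular.

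\begin{theorem}\label{th:inclusion}
Let $1<p<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\rho,\tilde\rho$ satisfy \textup{(D)}, with a common $\kappa$ if $n=1$. Then
\[
\sup_{0\ne u\in C_c^\infty(\Rn)}\frac{\|D_{\tilde\rho}u\|_p}{\|D_\rho u\|_p}\asymp\sup_{r>0}\frac{M_{\tilde\rho}(r)}{M_\rho(r)} .
\]
\item Let $\rho,\tilde\rho$ satisfy \Dloc. Then $H_0^{\rho,p}(\Omega)\subset H_0^{\tilde\rho,p}(\Omega)$ if and only if
\[
\limsup_{r\downarrow0}\frac{M_{\tilde\rho}(r)}{r+M_\rho(r)}<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i). Let $\tilde\psi$ be the exponent attached to $\tilde\rho$. The multiplier that takes $D_\rho u$ to $D_{\tilde\rho}u$ is
\[
\frac{\tilde\psi}\psi=\sum_j\frac{M_{\tilde\rho}(2^{-j})}{M_\rho(2^{-j})}\,m_j(2^{-j}\cdot),\qquad m_j=\big(\varphi\,\tilde\psi_{2^{-j}}\big)\big(\tilde\eta/\psi_{2^{-j}}\big).
\]
The upper bound follows from Proposition~\ref{pr:inverse}\,(i) and Lemma~\ref{le:glue}.

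For the lower bound, let $r=2^{-j}$. By scaling, $\|S_ju_r-S_{j-1}u_r\|_p=c\,r^{n/p}$, where $c>0$ because $\widehat{\Delta w}$ is analytic and not zero. Hence \eqref{eq:block} and \eqref{eq:bump} give
\begin{equation}\label{eq:twosided}
\|D_\rho u_r\|_p\asymp r^{n/p-1}M_\rho(r),
\end{equation}
and likewise for $\tilde\rho$. Dyadic radii suffice, since $M(r)\le M(2r)\le4M(r)$.

\smallskip
Part (ii). By (F3) we may assume that both kernels have compact support and satisfy (D). If the inclusion holds, it is continuous by the closed graph theorem. We test it with translates of $u_r$ for small dyadic $r$, and \eqref{eq:twosided} gives the condition.

For the converse, let $\rho_*=\one_{B_1}|x|^{1-n}$. This kernel satisfies (D), and $M_{\rho_*}(r)=|\Sn|\min\{r,1\}$. The operator $D_{\rho_*}$ is a multiple of the local part of the Riesz transform, so it is bounded on $L^p$. We apply (i) to $\rho+\rho_*$ and $\tilde\rho$. This gives $\|D_{\tilde\rho}u\|_p\le C(\|D_\rho u\|_p+\|u\|_p)$ for $u\in C_c^\infty(\Rn)$, with $C$ depending on the kernels. By density, $H^{\rho,p}(\Rn)\subset H^{\tilde\rho,p}(\Rn)$, and the claim follows.
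\end{proof}

\begin{corollary}
Let $\rho$ satisfy \Dloc, and let $1<p<q<\infty$ with $\alpha:=n/p-n/q<1$. Then $H_0^{\rho,p}(\Omega)$ embeds into $L^q(\Rn)$ if and only if $\liminf_{r\downarrow0}r^{\alpha-1}M_\rho(r)>0$.
\end{corollary}

\begin{proof}
The space of $\tilde\rho=|x|^{1-n-\alpha}$ is the Bessel potential space $H^{\alpha,p}(\Rn)$, by \cite[Th.~1.7]{ShS} and (F2). It embeds into $L^q(\Rn)$, so sufficiency follows from Theorem~\ref{th:inclusion}\,(ii). For necessity we may assume (D). Testing the embedding with translates of $u_r$ and using \eqref{eq:bump} shows that $r^\alpha(1+M_\rho(r)/r)$ is bounded away from zero for small $r$.
\end{proof}

\section{The role of the hypotheses}\label{se:counter}

We close with two kernels that satisfy (H0) and the first condition in \eqref{eq:new}, but for which \eqref{eq:P} fails for $p=2$ on every $\Omega$. In both cases we find $\xi_k\in\Rn$ and $\varepsilon_k\to0$ such that
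\begin{equation}\label{eq:small}
|\lambda(\xi_k+\xi)|\le\varepsilon_k(1+|\xi|^2)\qquad\text{for all }\xi\in\Rn .
\end{equation}
This is enough. Indeed, the inequality in $L^2$ extends to complex-valued functions. For $0\ne\zeta\in C_c^\infty(\Omega)$, Plancherel's theorem and \eqref{eq:small} give $\|D_\rho(\zeta e^{i\xi_k\cdot x})\|_2\to0$, whereas $\|\zeta e^{i\xi_k\cdot x}\|_2=\|\zeta\|_2$.

\begin{example}[Monotonicity cannot be replaced by size and smoothness]
Let $0<\alpha<1$ and $\rho(x)=a(\log|x|)\,|x|^{1-n-\alpha}$, where $a$ is smooth, positive and periodic. This kernel is comparable to the Riesz kernel and satisfies (H3) and (H4). By (F1),
\[
\lambda(\xi)=i\xi|\xi|^{\alpha-1}I\big(a(\cdot-\log|\xi|)\big),\qquad I(a)=\int_0^\infty a(\log t)\,t^{-1-\alpha}b(t)\,dt,
\]
where $b(t)=-|\Sn|\frac d{dt}\widehat\sigma(te_1)$. The function $t^{-1-\alpha}b(t)$ is integrable. It changes sign, since $b$ is a multiple of $t^{1-n/2}J_{n/2}(t)$, with $J_{n/2}$ the Bessel function. Moreover, $I(1)>0$ by Lemma~\ref{le:symbol}.

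Choose $0\le a_0\in C_c^\infty(\R)$ with $I(a_0)<0$. By dominated convergence, the $T$-periodization $a_T$ of $a_0$ satisfies $I(a_T)<0$ for large $T$. The function $a=a_T-I(a_T)/I(1)$ is then positive and satisfies $I(a)=0$.

For this choice, $\lambda$ vanishes at $\xi_k=e^{kT}e_1$. We also have $|\lambda(\xi)|\le C|\xi|^\alpha$ and $|\nabla\lambda(\xi)|\le C|\xi|^{\alpha-1}$. Using the second bound for $|\xi|\le|\xi_k|/2$ and the first otherwise, we get $|\lambda(\xi_k+\xi)|\le C|\xi_k|^{\alpha-1}|\xi|$. Thus \eqref{eq:small} holds.
\end{example}

\begin{example}[Doubling cannot be omitted when $n=1$]
For $j\ge1$, let $s_j=2^{-4^k}$ if $4^k<j\le4^k+k$ for some $k\ge1$, and let $s_j=2^{-j}$ otherwise. Let $\nu$ be the sum of the point masses $2^j$ placed at $s_j$. Set $\rho(x)=\frac12|x|\,\nu((|x|,\infty))$ for $x\ne0$, and $\rho(0)=1$. Then $f_\rho$ is decreasing, and $\rho\ge1/4$ on $B_{1/2}$ because $s_j\ge2^{-j}$. Furthermore,
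\[
\sum_{j>4^k+k}2^js_j^2\le2^{-4^k-k}+\sum_{l>k}2^{l+1-4^l}\le C\,2^{-4^k-k}.
\]
In particular $\int s^2d\nu<\infty$, so $\rho\in L^1(\R)$ and (H0) holds. The identity $|\lambda(\xi)|=\psi(\xi)/|\xi|$ remains valid, since its proof does not use doubling.

Let $\xi_k=2\pi\,2^{4^k}$. For $j\le4^k+k$ we have $s_j\xi_k\in2\pi\mathbb Z$, and hence
\[
\psi(\xi_k+\xi)\le C\xi^2+C(\xi_k+\xi)^2\,2^{-4^k-k}.
\]
For $|\xi|\le\xi_k/2$ this gives $|\lambda(\xi_k+\xi)|\le C\xi^2/\xi_k+C2^{-k}$. For $|\xi|>\xi_k/2$ we have $|\lambda(\xi_k+\xi)|\le C|\xi_k+\xi|\le C\xi^2/\xi_k$. Thus \eqref{eq:small} holds.
\end{example}

\end{document}
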